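\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}\def\I{{\mathbf I}}\def\m{{\mathbf m}}
\def\NN{{\mathsf N}}\def\BB{{\mathsf B}}\def\UU{{\mathsf U}}
\def\W{{\mathcal W}}\def\D{{\mathcal D}}
\def\tp{{}^t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\GG}{G}

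\begin{document}
\title{The $p$-adic Spin $L$-function on $\GSp_6$ for Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a four-variable $p$-adic Spin (degree eight) $L$-function for Hida families of Siegel cusp forms of degree three and tame level one. It interpolates the critical values to the right of the center in balanced weights, twisted by arbitrary characters of $p$-power conductor. The factors at $p$ and at infinity in the interpolation formula are computed exactly, and are those predicted by Coates and Perrin-Riou.
\end{abstract}

\subjclass[2020]{Primary 11F67, 11F46; Secondary 11F33, 11F70}
\maketitle

\section{Introduction}
\subsection{Main theorem}
This paper constructs a $p$-adic $L$-function in four variables for the Spin $L$-functions of Siegel cusp forms of degree three. Three variables move the form in a Hida family, and the fourth is cyclotomic.

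Fix an odd prime $p$, and embeddings of $\overline\Q$ in $\C$ and $\overline\Q_p$. Let $F$ be a cuspidal eigenform for $\Sp_6(\Z)$, possibly vector-valued, of weight $k_1\geq k_2\geq k_3$. The sum of the $k_i$ is even, so there are integers $r_1\geq r_2\geq r_3$ with
\[(k_1,k_2,k_3)=(r_1+r_2,\ r_1+r_3,\ r_2+r_3).\]
We also call $r$ the weight of $F$, and put $|r|=r_1+r_2+r_3$. Let $\pi$ be the representation of $\PGSp_6(\A)$ generated by $F$. For a Dirichlet character $\chi$, write $L^{(p)}(\pi\times\chi,Spin,s)$ for the twisted Spin $L$-function without its factors at $p$ and $\infty$, normalized to have center $1/2$. The archimedean factor is
\[L_\infty(r,s)=\Gamma_\C(s+|r|-3)\,\Gamma_\C(s+r_1)\,\Gamma_\C(s+r_2-1)\,\Gamma_\C(s+r_3-2),\]
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The weight is \emph{balanced} if $r_3\geq3$, that is, if $k_1+4<k_2+k_3$. The critical points are then the integers $j$ with $3-r_3\leq j\leq r_3-2$. Let $\Sigma$ be the set of balanced weights with $k_3\geq7$.

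Let $e$ be Hida's ordinary projector, and $S_r^{\ord}$ the space of ordinary cusp forms of weight $r$ and Iwahori level at $p$. Set $\Lambda=\Z_p[[(\Z_p^\times)^3]]$, and let $\mathbf T$ be the abstract $\Lambda$-algebra generated by the Hecke operators away from $p$ and the $U_p$-operators. It acts on $S_r^{\ord}$, with $\Lambda$ acting through the character $r$. These objects are recalled in section \ref{sec:forms}. We call $F$ \emph{ordinary} if $eF\neq0$.

\begin{definition}
Let $\I$ be a domain that is finite and torsion-free over a local factor of $\Lambda$, and let $\lambda:\mathbf T\to\I$ be a map of $\Lambda$-algebras. A point $x:\I\to\overline\Q_p$ is \emph{classical} if it lies over a weight $r\in\Sigma$, and $\lambda_x=x\circ\lambda$ is the system of eigenvalues of $eF$ for an ordinary level one eigenform $F$ of weight $r$. We then write $\pi_x$ for the representation of $F$. We call $\lambda$ a \emph{Hida family} if its classical points are Zariski dense.
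\end{definition}

Such families come from the irreducible components of the ordinary Hecke algebra of tame level one \cite{hida,pilloni}. If $F$ is ordinary, the eight Spin parameters of $\pi_p$ are $b_0^{\pm1},\dots,b_3^{\pm1}$, where $b_0=b_1b_2b_3$ and $b_1,b_2,b_3$ have valuations $-r_1$, $1-r_2$, $2-r_3$. For a character $\chi$ of $\Z_p^\times$ of conductor $p^n$, set
\[\mathcal E_p(\pi,\chi,s)=\begin{cases}\displaystyle\prod_{i=0}^3\frac{1-b_i^{-1}p^{s-1}}{1-b_ip^{-s}}&\text{if }n=0,\\[4mm] g(\chi)^4\left(b_0^{-2}p^{4s-4}\right)^n&\text{if }n>0,\end{cases}\]
where $g(\chi)=\sum_{a}\chi(a)e^{2\pi ia/p^n}$. This is the modified Euler factor of Coates and Perrin-Riou \cite{cpr}.

Our period is formed from Fourier coefficients and a Petersson product. For a positive definite half-integral matrix $T$, let $c(T,F)$ be the highest weight coordinate of the $T$-th Fourier coefficient of $F$. For a classical point $x$, set
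\[\mathcal P_x(T,T')=\sum_F\frac{c(T,eF)\,c(T',eF)}{\langle eF,F\rangle}.\]
The sum is over an orthogonal basis, with real coefficients, of the level one forms of weight $r$ that have the Hecke eigenvalues of $\pi_x$. The denominators are nonzero by Lemma \ref{dual}. We say that $T$ is \emph{maximal at} a prime $\ell$ if its even Clifford algebra is a maximal quaternion order at $\ell$.

\begin{theorem}\label{main}
Let $\lambda:\mathbf T\to\I$ be a Hida family. There is a nonzero $\vartheta\in\I$ with the following properties.
\begin{enumerate}
\item Let $T,T'$ be positive definite and half-integral, with $T$ maximal at every $\ell\neq p$. There are an element $\mathcal L\in\vartheta^{-1}\I[[\Z_p^\times]]$ and a constant $C>0$ such that
\[\mathcal L(x,\chi(z)z^j)=C\,\mathcal P_x(T,T')\,\mathcal E_p(\pi_x,\chi,j)\,L_\infty(r,j)\,L^{(p)}(\pi_x\times\chi^{-1},Spin,j)\]
for every classical point $x$ with $\vartheta(x)\neq0$, every finite order character $\chi$ of $\Z_p^\times$, and every integer $1\leq j\leq r_3-2$. Here $r$ is the weight of $x$.
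\item One can choose $T,T'$ so that $\mathcal L\neq0$, and so that $\mathcal P_x(T,T')\neq0$ for all classical $x$ outside a proper Zariski closed set.
\end{enumerate}
\end{theorem}

The right side in (1) is the value at $s=j$ of a meromorphic function, and the theorem includes the assertion that this value is finite and algebraic. We do not treat unbalanced weights, nontrivial tame level, or the critical points to the left of the center.

The proof uses Pollack's Rankin-Selberg integral \cite{pollack}, in which $F$ is paired with an Eisenstein series on a group of type $D_6$. This integral unfolds to a Fourier coefficient, whose local models have infinite multiplicity. There are two main steps. At $p$, we pair the Eisenstein series with a generalized vector that is fixed by a maximal unipotent subgroup. For \emph{every} local model, the integral then becomes the product of a Tate integral and a Godement-Jacquet integral on $\GL_3$, and their gamma factors give $\mathcal E_p$. At infinity, we reach all balanced weights by means of holomorphic differential operators. The archimedean integral is a priori a matrix. We show that it is a scalar by using a symmetry of a family of orthogonal polynomials, and then compute the scalar.

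\subsection{$p$-adic Spin $L$-functions}
The conjectures of Coates, Perrin-Riou and Panchishkin \cite{cpr,panchishkin} attach a $p$-adic $L$-function to the spin motive of an ordinary Siegel modular form. In degree two, such functions were constructed by Loeffler, Pilloni, Skinner and Zerbes \cite{lpsz}. In degree three, Cauchi and Rodrigues Jacinto \cite{crj} obtained $p$-adic $L$-functions by applying Perrin-Riou's map to norm-compatible cohomology classes, a construction that does not by itself give a relation with complex critical values.

The closest earlier work is that of Eischen, Rosso and Shah \cite{ers}. They use the integral of \cite{pollack} to prove algebraicity at the critical points $j\geq4$, for forms of scalar weight and real characters. They leave open the $p$-adic interpolation and the case of vector weights, and they single out the Euler factor at $p$ as the difficulty caused by the non-unique model. Theorem \ref{main} solves the interpolation problem in balanced weight and tame level one, and confirms the Euler factor they expected.

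The analogous problem for Garrett's triple product was treated by B\"ocherer and Panchishkin \cite{bp}, and in four variables by Hsieh and Yamana \cite{hy}. Liu \cite{liu} treated $\GSp_4\times\GL_2$. From these papers we take the device of using a big cell section at $p$ with prescribed Fourier transform. Periods of the shape $\mathcal P_x(T,T')$ occur for standard $L$-functions in the work of Liu and Rosso \cite{lr}. Our differential operators are quaternionic analogues of those of Ibukiyama \cite{ibukiyama}.

\subsection{Layout of paper}
Section \ref{sec:forms} concerns ordinary Siegel modular forms. Section \ref{sec:RS} recalls the Rankin-Selberg integral and puts its unramified computation in local form. The differential operators are studied in section \ref{sec:diff}, and the Eisenstein measure is built in section \ref{sec:eis}. We evaluate the integral in section \ref{sec:eval} and prove Theorem \ref{main} in section \ref{sec:proof}.

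\section{Ordinary Siegel modular forms}\label{sec:forms}
In this section we fix coordinates suited to $\PGSp_6$ and collect what we need from Hida theory.

\subsection{Weights}
Put $H=\PGSp_6$, and let $\nu$ be the similitude of $\GSp_6$. For $x\in\Sym_3$ and $m\in\GL_3$, set
\[n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\m(m)=\begin{pmatrix}\det(m)\,\tp m^{-1}&0\\0&m\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
The $n(x)$ form a group $\NN$. The map $\m$ identifies $\GL_3$ with the Siegel Levi subgroup of $H$, whose modulus character is $|\det m|^2$, and $w\m(m)w^{-1}=\m(\tp m^{-1})$ in $H$. For a symmetric or Hermitian matrix $h$, write
\[h\cdot m=\det(m)\,m^{-1}h\,\tp m^{-1}.\]
If $Y$ is symmetric and $Y^\#=\det(Y)Y^{-1}$, then $h\cdot Y^\#=YhY$.

For a triangular matrix $b$, put $r(b)=\prod b_{ii}^{r_i}$. Let $V_r$ be the space of polynomials $P$ on $M_3$ with $P(bA)=r(b)P(A)$ for all lower triangular $b$. Under $(mP)(A)=P(Am)$ it is irreducible, with highest weight vector
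\[\Delta^r=\Delta_1^{r_1-r_2}\Delta_2^{r_2-r_3}\Delta_3^{r_3}.\]
Here $\Delta_i$ is the upper left $i\times i$ minor. There is a positive definite symmetric form on $V_r$ with $(mP,P')=(P,\tp mP')$ and $(\Delta^r,P)=P(1)$.

A form of weight $r$ takes values in $V_r^*$. If $g\in\GSp_6^+(\R)$ has lower blocks $C,D$, then
\[(F|g)(Z)(P)=F(gZ)\big(\mathbf j(g,Z)P\big),\qquad\mathbf j(g,Z)=\nu(g)\det(CZ+D)^{-1}(CZ+D).\]
On $\Sp_6$ this is the usual action of weight $(k_1,k_2,k_3)$. The automorphic form $\phi_{F,P}$ on $H(\A)$ is defined by $\phi_{F,P}(g)=(F|g)(i)(P)$ for $g\in\GSp_6^+(\R)$, and so $H(\A_f)$ acts on the forms of weight $r$. The Fourier coefficients $a(S,F)\in V_r^*$ satisfy
\begin{equation}\label{coef}a(S,F|\m(m)^{-1})(P)=a(S\cdot m,F)(m^{-1}P)\qquad(\det m>0).\end{equation}
We set $c(S,F)=a(S,F)(\Delta^r)$. Congruence subgroups of $\SL_3(\Z)$ are Zariski dense, so by \eqref{coef} the $c(S,F)$ determine $F$. We use the standard facts that spaces of modular forms have bases with algebraic coefficients, and that such coefficients have bounded denominators.

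Let $\delta=\m(-1)\in H(\R)$, and let $P_i$ be an orthonormal basis of $V_r(\R)$. If $F$ or $F'$ is cuspidal, set
\[\langle F,F'\rangle=\sum_i\int_{H(\Q)\backslash H(\A)}\phi_{F,P_i}(g)\,\phi_{F',P_i}(g\delta)\,dg.\]
This pairing is bilinear, symmetric and $H(\A_f)$-invariant. On level one forms with real coefficients it is the Petersson product.

\subsection{The ordinary projector}
Let $\BB$ be the Borel subgroup generated by $\NN$ and the $\m(m)$ with $m$ upper triangular. Let $\UU$ be its unipotent radical, and $I\subset H(\Z_p)$ the corresponding Iwahori subgroup. For a compact group $K$, write $\av_K$ for the average over $K$.

Suppose $m=\diag(p^{a_1},p^{a_2},p^{a_3})$, with $a_2+a_3\geq a_1\geq a_2\geq a_3$. On forms fixed by $\UU(\Z_p)$, let $U_m$ be $r(m)\det(m)^{-2}$ times the double coset operator of $\m(m)$. By \eqref{coef},
\begin{equation}\label{Um}c(S,U_mF)=\sum_uc(S\cdot um,F),\end{equation}
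where $u$ runs over a finite set of integral upper unipotent matrices independent of $r$. Hence the $U_m$ have $p$-integral eigenvalues. Put $U=U_m$ for $(a_1,a_2,a_3)=(4,3,2)$, and $e=\lim U^{n!}$. For this $m$, the matrix $S\cdot um$ is $p$ times a half-integral matrix. If a form is fixed by $\BB(\Z_p)$, a power of $U$ carries it to a form fixed by $I$.

Let $\theta$ be the unramified character of $\BB(\Q_p)$ with $\theta(\m(m))=\delta_\BB^{1/2}(\m(m))\prod b_i^{a_i}$. An exponent $\theta$ of the Jacquet module corresponds to the $U_m$-eigenvalue
\[(p^{r_1}b_1)^{a_1}(p^{r_2-1}b_2)^{a_2}(p^{r_3-2}b_3)^{a_3}.\]
So $\theta$ is ordinary exactly when the $b_i$ have the valuations given in the introduction.

Let $F$ be an ordinary level one eigenform of weight $r\in\Sigma$ with real coefficients. Let $\pi_p$ be the irreducible representation of $H(\Q_p)$ that it generates. The full linear dual $\pi_p^*$ contains $\pi_p$ by means of $\langle\ ,\ \rangle$, and $\av_K$ maps $\pi_p^*$ to $\pi_p$ when $K$ is open.

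\begin{lemma}\label{dual}
There is $v\in\pi_p^*$ with $v(F)=\langle F,F\rangle$ and $v(g\phi)=\theta(g)v(\phi)$ for $g\in\BB(\Q_p)$, where $\theta$ is the ordinary exponent. Moreover $\langle eF,F\rangle\neq0$, and
\[v^\natural:=\av_{\UU(\Z_p)}(wv)=\frac{\langle F,F\rangle}{\langle eF,F\rangle}\,eF.\]
\end{lemma}
\begin{proof}
The space $\pi_p^I$ is isomorphic to the Jacquet module along $\UU$ \cite{casselman}. The Weyl conjugates of $(b_1,b_2,b_3)$ have distinct triples of valuations, because $k_1-1>k_2-2>k_3-3>0$. Hence the ordinary part of $\pi_p^I$ is the line through $eF$. The projection of the Jacquet module to this line gives $v$, and we can normalize it since $v(F)=v(eF)\neq0$.

The vector $wv$ is an eigenvector for the opposite Borel subgroup, and $\m(m)$ acts on it by $\theta(\m(m))$ for diagonal $m$. By the Iwahori factorization, $v^\natural=\av_I(wv)$, and $v^\natural$ has the same $U_m$-eigenvalues as $eF$. It is therefore a multiple of $eF$. Finally $\langle v^\natural,F\rangle=v(F)$, since $F$ is fixed by $H(\Z_p)$.
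\end{proof}

\subsection{Families}
Let $\mathbf S$ be the module of functions $S\mapsto\mathbf c(S)\in\Lambda$ with the following property: for each $r\in\Sigma$, the specialization at $r$ is $S\mapsto c(S,F_r)$ for some $F_r\in S_r^{\ord}$, with coefficients in $\overline\Q_p$. The finiteness argument below is that of Wiles \cite{wiles}.

\begin{lemma}\label{finite}
The module $\mathbf S$ is finitely generated over $\Lambda$. The algebra $\mathbf T$ acts on it, compatibly with specialization, and each coefficient of $t\mathbf c$ is a fixed finite $\Lambda$-linear combination of coefficients of $\mathbf c$.
\end{lemma}
\begin{proof}
By Hida's theorem \cite{hida}, see also \cite{pilloni}, $\dim S_r^{\ord}$ is bounded independently of $r$. Work over one local factor of $\Lambda$. If $\mathbf c_1,\dots,\mathbf c_n$ are independent, some $\det(\mathbf c_i(S_l))$ is nonzero, and it stays nonzero at some $r\in\Sigma$. So $n$ is bounded. When $n$ is maximal, evaluation at $S_1,\dots,S_n$ is injective on $\mathbf S$.

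The $U_m$ act by \eqref{Um}. For $\ell\neq p$, choose coset representatives $n(x)\m(m)$ over $\Z[1/\ell]$, with $m$ upper triangular and of positive determinant. By \eqref{coef}, a Hecke operator at $\ell$ replaces $c(S,F)$ by a finite sum $\sum_m\gamma_m(S)r(m)^{-1}c(S\cdot m,F)$. The integers $\gamma_m(S)$ do not depend on $r$, and $r(m)^{-1}$ is the specialization of an element of $\Lambda$.
\end{proof}

\section{The Rankin-Selberg integral}\label{sec:RS}
In this section we recall the integral of \cite{pollack}. Only the local form of Lemma \ref{unram} requires a new argument.

\subsection{Hermitian matrices}
Let $T$ be positive definite and half-integral. Its even Clifford algebra is an order $\mathcal O$ in a definite quaternion algebra $B$. Let $J$ be the space of $3\times3$ Hermitian matrices over $B$, with cubic norm $N$, adjoint $h\mapsto h^\#$ and trace pairing $(\ ,\ )$. By \cite[Section 3]{pollack}, which follows Gross and Lucianovic, $\mathcal O$ has a basis $1,v_1,v_2,v_3$ for which
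\[h_T=\begin{pmatrix}T_{11}&v_3&v_2^*\\v_3^*&T_{22}&v_1\\v_2&v_1^*&T_{33}\end{pmatrix}\]
has real part $T$ and satisfies $h_T^\#=0$. Let $u_i$ be the imaginary part of $v_i$. For $M\in M_3$, set
\[\iota(M)=\begin{pmatrix}0&a_3&-a_2\\-a_3&0&a_1\\a_2&-a_1&0\end{pmatrix},\qquad(a_1,a_2,a_3)=(u_1,u_2,u_3)M.\]
Then $h_T=T+\iota(1)$ and $\iota(M)\cdot m=\iota(Mm)$. The Gram matrix $(\tr(u_iu_l^*))$ is $2T^\#$.

We give $h=S+\iota(M)$ the coordinates $S\in\Sym_3$ and $A=2T^\#M$. Then $h\cdot m$ has coordinates $(S\cdot m,Am)$. With $D=4\det T$, one has
\begin{equation}\label{norm}\begin{aligned}(h,x+\iota(Y))&=\tr(Sx)+\tr(A\,\tp Y),\\ DN(h)&=D\det S-\tr(\tp ATAS)+\det A.\end{aligned}\end{equation}
The second formula comes from expanding $N$; the coefficient of $\det A$ is determined by $N(h_T)=0$.

\subsection{Unfolding}
Let $\GG$ be the similitude group of the Freudenthal space $W=\Q\oplus J\oplus J\oplus\Q$. It contains $\GSp_6$, and acts on the right of $W$ \cite[Sections 2 and 5.1]{pollack}. Let $W^1$ be the set of rank one vectors. Those with nonzero first coordinate are the multiples of $\xi(X)=(1,X,X^\#,N(X))$, for $X\in J$. The map $n$ extends to $J$, with $\xi(X)n(X')=\xi(X+X')$, and $w$ acts by $(a,b,c,d)\mapsto(-d,c,-b,a)$. The vector $\xi_T=(0,0,h_T,0)$ has rank one, and
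\begin{equation}\label{xiT}\xi_T\,n(x)\m(m)=(0,0,h_T\cdot m,\tr(Tx)).\end{equation}
The stabilizer in $H$ of the line through $\xi_T$ is generated by $\NN_T=\{n(x):\tr(Tx)=0\}$ and the $\m(t)$ with $t$ scalar \cite[Proposition 5.5]{pollack}.

Let $\eta$ be a Hecke character with $|\eta|=|\cdot|^{\operatorname{Re}s}$. A \emph{section} is a smooth function $f$ on $W^1(\A)$ with $f(t\xi)=\eta(t)^{-2}f(\xi)$. The group acts on sections by $(gf)(\xi)=\eta(\nu(g))f(\xi g)$, and scalars act trivially whatever $\eta$ is. The Eisenstein series is
\[E(g,f)=\sum_{\xi\in W^1(\Q)/\Q^\times}(gf)(\xi).\]
Let $\psi$ be the standard character of $\Q\backslash\A$. For a cusp form $\phi$, put $\W(\phi)=\int\phi(n(x))\psi(\tr(Tx))\,dx$, the integral being over $\NN(\Q)\backslash\NN(\A)$. For $\operatorname{Re}s$ large,
\begin{equation}\label{unfold}\int_{H(\Q)\backslash H(\A)}\phi(g)E(g,f)\,dg=\int_{\NN_T(\A)\backslash H(\A)}\W(g\phi)\,(gf)(\xi_T)\,dg.\end{equation}
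This is the unfolding in \cite[Theorem 5.7]{pollack}, whose proof uses only the cuspidality of $\phi$ and applies to any section. The integrals converge absolutely, since $\phi$ is bounded and $|f|$ is dominated by a spherical section. We write $Z(f,\phi)$ for the local version of the right side.

\subsection{The unramified places}
Suppose $T$ is maximal at $\ell$. Set
\[d_\ell(X)=(1-X^2)(1-\ell^2X^2)^\epsilon(1-\ell^4X^2),\]
where $\epsilon=1$ if $B$ splits at $\ell$ and $\epsilon=0$ otherwise. For $\eta_\ell$ unramified, let $f_\ell$ be the section equal to $d_\ell(\eta_\ell(\ell))^{-1}$ on the primitive vectors of the lattice in $W(\Q_\ell)$ defined by $\mathcal O$.

\begin{lemma}\label{unram}
Let $\phi$ be the spherical vector of an unramified representation of $H(\Q_\ell)$, with Spin Euler factor $L_\ell(\ell^{-s})$. Let $\W$ be any linear form that transforms under $\NN(\Q_\ell)$ by $\psi(\pm\tr(Tx))$. Then
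\begin{equation}\label{series}\sum_{n\geq0}\sum_m(\ell^5X)^n(\ell^2X)^{\ord_\ell\det m}\,\W(\m(\ell^nm)\phi)=\frac{d_\ell(X)}{1-X^2}\,L_\ell(\ell^2X)\,\W(\phi).\end{equation}
Here $m$ runs over the integral cosets in $\GL_3(\Q_\ell)/\GL_3(\Z_\ell)$ with $T\cdot m$ half-integral. Consequently $Z(f_\ell,\phi)=L_\ell(\ell^2\eta_\ell(\ell))\W(\phi)$.
\end{lemma}
\begin{proof}
The two signs are exchanged by $\m(-1)$. The last assertion follows from \eqref{series} and the local calculation in \cite[Proposition 6.1]{pollack}.

Suppose first that $T$ is maximal at all primes, and that $\W$ is the Fourier coefficient of a level one eigenform of even scalar weight. Then \eqref{series} is the $\ell$-part of \cite[Corollary 4.2]{pollack}, which rests on a theorem of Evdokimov \cite{evdokimov}. We reduce to this case.

Multiply the difference of the two sides by $L_\ell(\ell^2X)^{-1}$, and express the coefficients of this polynomial by Hecke operators. A given coefficient of the result has the form $\sum_m\beta(m)\W(\m(m)\phi)$. Here $\beta$ is a finitely supported function on the cosets with $T\cdot m$ half-integral, or equivalently on the orders of $B_\ell$. It depends only on $\mathcal O_\ell$, and not on $\phi$ or $\W$. We must show $\beta=0$.

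We may replace $T$ by the form $T_1$ of any maximal order $\mathcal O_1$ in any definite algebra $B_1$ that agrees with $B$ at $\ell$. The known case gives
\[\sum_m\beta(m)\det(m)^{-k/2}a(T_1\cdot m,F)=0\]
for all level one cusp forms $F$ of even weight $k$, with the $m$ chosen in $\GL_3^+(\Z[1/\ell])$. For large $k$, the coefficients at finitely many inequivalent matrices are linearly independent \cite{kst}. So it suffices to choose $\mathcal O_1$ such that the $T_1\cdot m$ in this sum are inequivalent.

Take $B_1$ of large discriminant $D_1$, with at most three prime factors. If two of the $T_1\cdot m$ are equivalent, the corresponding orders are conjugate by a primitive $y\in\mathcal O_1\setminus\Z$. This element normalizes $\mathcal O_1$ away from $\ell$. So for some $c$ depending only on $\beta$, its norm $n(y)$ divides $\ell^cD_1$, and the trace of conjugation by $y$, which is $\tr(y)^2/n(y)\in[0,4]$, lies in $\ell^{-c}\Z$. Thus $y$ is a root of one of boundedly many quadratic polynomials, each of discriminant $O(D_1)$. By Eichler's embedding formula, $O(D_1^{1/2+\varepsilon})$ classes of maximal orders contain such a root. By the mass formula there are $\gg D_1$ classes in all, so a suitable $\mathcal O_1$ exists.
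\end{proof}

\section{Differential operators}\label{sec:diff}
In this section we pass from scalar forms on $\GG$ to vector-valued forms on $\GSp_6$, and prove the identity that evaluates the archimedean integral. Fix an even integer $\kappa\geq6$.

\subsection{Construction}
For a polynomial $Q$ on $J$, define $Q(\partial)$ by $Q(\partial)e^{(h,Z)}=Q(h)e^{(h,Z)}$. Under the structure group of $J$, the polynomials decompose into types $\mu=(\mu_1\geq\mu_2\geq\mu_3\geq0)$. Those with $\mu_2>0$ vanish on the elements of rank one. Let $\Theta$ multiply the polynomials of type $\mu$ by
\[(\kappa)_\mu=(\kappa)_{\mu_1}(\kappa-2)_{\mu_2}(\kappa-4)_{\mu_3},\]
where $(a)_n=a(a+1)\cdots(a+n-1)$. By \cite[Lemma XI.2.3]{fk}, there is a constant $c_\kappa>0$ such that, for $Z>0$,
\begin{equation}\label{laplace}\int_{h>0}e^{-(h,Z)}Q(h)N(h)^{\kappa-5}\,dh=c_\kappa N(Z)^{-\kappa}(\Theta Q)(Z^{-1}).\end{equation}
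If $Q$ is homogeneous of degree $d$, it follows that
\begin{equation}\label{QN}Q(\partial)N(Z)^{-\kappa}=(-1)^dN(Z)^{-\kappa}(\Theta Q)(Z^{-1}).\end{equation}

Let $\mathcal A$ be the ring of polynomials that depend only on the coordinate $A$. For the Fischer product $[Q,Q']=Q(\partial)Q'(0)$, setting $S=0$ is the orthogonal projection onto $\mathcal A$, and $\Theta$ is positive definite. Hence for each $P\in\mathcal A$ there is a unique polynomial $\widetilde P$ with
\[\widetilde P|_{S=0}=P,\qquad\Theta\widetilde P\in\mathcal A.\]
The map $P\mapsto\widetilde P$ commutes with the action $(mQ)(h)=Q(h\cdot m)$ of $\GL_3$. By \eqref{QN} it is defined over $\Q$.

Suppose $r_3\geq\kappa/2$, and put $\mu_i=r_i-\kappa/2$, so that $V_r=\Delta_3^{\kappa/2}V_\mu$. For a holomorphic function $G$ on the tube domain of $J$, and $Z$ in the Siegel half-space, define
\[(\D G)(Z)(\Delta_3^{\kappa/2}P)=\big(\widetilde P(\partial/2\pi i)G\big)(Z),\qquad P\in V_\mu.\]

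\begin{lemma}\label{cov}
The oper `$\D$' intertwines the actions of $\GSp_6^+(\R)$ of scalar weight $\kappa$ and of weight $r$. If $k_3>\kappa$, it takes modular forms to cusp forms.
\end{lemma}
\begin{proof}
Equivariance is clear for $n(x)$ and $\m(m)$. Put $G^*(Z)=N(Z)^{-\kappa}G(Z^{-1})$. Equivariance for $w$ follows by analytic continuation from
\begin{equation}\label{inversion}(\widetilde P(\partial)G^*)(X)=(-1)^d\det(Y)^\kappa\big((Y^\#\widetilde P)(\partial)G\big)(Y),\qquad Y=X^{-1},\end{equation}
where $X>0$ is real symmetric and $P\in\mathcal A$ is homogeneous of degree $d$.

By \eqref{QN} and the invertibility of $\Theta$, the functions $G(Z)=N(Z+Z')^{-\kappa}$ span all jets at $Y$. So it is enough to treat these. For them, $G^*(Z)=N(Z')^{-\kappa}N(Z+Z'^{-1})^{-\kappa}$. Apply \eqref{QN} to both sides, and use
\[(X+Z'^{-1})^{-1}=Y-Y(Y+Z')^{-1}Y.\]
The polynomial $\Theta\widetilde P\in\mathcal A$ is unchanged by the real translation $Y$, and \eqref{inversion} follows.

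At each cusp, a modular form is a sum of exponentials $e^{2\pi i(h,Z)}$ with $h\geq0$. If the real part of $h$ is singular, we may assume that the last row and column of $h$ vanish. Then $h$ is fixed by $\diag(t,t,1)$. Every weight of this torus on $V_\mu$ is at least $\mu_2+\mu_3=k_3-\kappa$. When this is positive, $\widetilde P(h)=0$ for all $P\in V_\mu$.
\end{proof}

\subsection{An integral identity}
Let $d^*Y=\det(Y)^{-2}dY$ be the invariant measure on positive real symmetric matrices, and
\[\Gamma_3(a)=\int e^{-\tr Y}\det(Y)^a\,d^*Y=\pi^{3/2}\Gamma(a)\Gamma(a-\tfrac12)\Gamma(a-1).\]
Let $\mathcal A_\mu$ be the $V_\mu$-isotypic part of $\mathcal A$, and put $d=\mu_1+\mu_2+\mu_3$.

\begin{proposition}\label{identity}
For $P\in\mathcal A_\mu$, the integral
\[\mathcal I(P)=\int_{Y>0}\widetilde P(Yh_TY)\,e^{-\tr(TY)}\det(Y)^{\kappa-2}\,d^*Y\]
equals
\[\det(T)^{2-\kappa}\,\Gamma_3(\kappa-2)\,(2\kappa-5)_d\,(\kappa-2)_{\mu_1}(\kappa-3)_{\mu_2}(\kappa-4)_{\mu_3}\;P|_{A=1}.\]
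\end{proposition}
\begin{proof}
We have $P|_{A=1}=2^{-d}P(T^{-1}(h_T-T)T^{-1})$. The substitution $Y\mapsto T^{-1/2}YT^{-1/2}$ therefore reduces us to $T=1$, working over $\R$. From now on we use the coordinates $h=S+\iota(M)$.

\emph{Step 1: $\mathcal I(P)$ is a constant multiple of $P(\iota(1))$ on $\mathcal A_\mu$.}
Identify $\mathcal A_\mu$ with $V_\mu\otimes V_\mu$, letting $y\otimes y'$ be the function $(y,My')$. The map $P\mapsto\Theta\widetilde P$ is self-adjoint and commutes with $\GL_3$. So it equals $R\otimes1$ for a symmetric operator $R$ on $V_\mu$. Define the positive definite operator
\[\Gamma=\int_{Y>0}Y^\#\,e^{-\tr Y}\det(Y)^{\kappa-2}\,d^*Y\]
on $V_\mu$. On elements of rank one, $\widetilde P=\Theta\widetilde P/(\kappa)_d$. Since $Yh_TY$ has rank one and imaginary part $\iota(Y^\#)$,
\[\mathcal I(y\otimes y')=(\kappa)_d^{-1}(Ry,\Gamma y').\]
It suffices to show that $R$ is proportional to $\Gamma^{-1}$.

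Let $P,P'\in\mathcal A$ be homogeneous. Apply \eqref{inversion} to $G=\Theta\widetilde{P'}$, and write $G^*$ as a Laplace transform by \eqref{laplace}. This gives
\begin{equation}\label{gram}\int_{h>0}e^{-\tr(SX)}\widetilde P(h)\widetilde{P'}(h)N(h)^{\kappa-5}\,dh=c_\kappa\big[\rho(X)^{-1}P,\Theta\widetilde{P'}\big],\end{equation}
where $\rho(X)=\det(X)^\kappa X^\#$. On $V_\mu$, Godement's formula for the reproducing kernel \cite{godement} states that $\rho(X)^{-1}$ is a nonzero constant times
\[\int_{S>0}e^{-\tr(SX)}\Big(\int_{Y>0}\rho(Y)e^{-\tr(SY)}\det(Y)^{-2}\,d^*Y\Big)^{-1}dS.\]
It applies because $k_3>3$. Invert the Laplace transform in \eqref{gram}, and set $S=1$. We obtain the inner products of the polynomials $\widetilde P(1+\iota(M))$ for the measure
\[(1-\tr(\tp MM)+2\det M)^{\kappa-5}\,dM\quad\text{on}\quad\{M:1+\iota(M)>0\}.\]
They vanish when $P$ and $P'$ have different degrees. On $\mathcal A_\mu$ their Gram operator is a nonzero multiple of $R\otimes\Gamma^{-1}$.

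Thus $\widetilde P(1+\iota(M))$ is the unique polynomial with leading term $P$ that is orthogonal to all polynomials of lower degree. The domain of integration is the component of $0$ in the set where the displayed cubic is positive. Hence both domain and measure are invariant under $M\mapsto\tp M$. Transposition exchanges the two factors of $V_\mu\otimes V_\mu$, so
\[R\otimes\Gamma^{-1}=\Gamma^{-1}\otimes R.\]
This proves that $R$ is proportional to $\Gamma^{-1}$.

\emph{Step 2: a second expression for $\mathcal I$.}
Put $\Psi(Z)=N(Z)^{-\kappa}\exp(-(h_T,Z^{-1}))$. We claim that
\begin{equation}\label{anyQ}\mathcal I(P)=\int_{X>0}(Q(\partial)\Psi)(X)\,dX\end{equation}
for every polynomial $Q$ with $Q|_{S=0}=P$, the integral being over real symmetric $X$. For $Q=\widetilde P$ this is \eqref{inversion}. At $X=Y^{-1}$, every derivative of $\Psi$ is $\det(Y)^\kappa e^{-\tr Y}$ times a polynomial in $Y$. Such a function is integrable, and it remains smooth when extended by zero to $\Sym_3(\R)$. So derivatives in real symmetric directions integrate to zero, which proves the claim.

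\emph{Step 3: the constant.}
Let $\omega=(1,i,0)$, and let $y_1,y_2$ be the first two standard column vectors. Put $a=\mu_1-\mu_2$, $b=\mu_2-\mu_3$, and
\[q_1(h)=\omega M(h)y_1,\qquad q_2(h)=\omega M(h^\#)y_2,\qquad Q=q_1^aq_2^bN^{\mu_3}.\]
When $S=0$, $M(h^\#)$ is the cofactor matrix of $M$, and $N(h)=2\det M$. As $\omega\,\tp\omega=0$ and $\tp y_1y_2=0$, it follows that $P=Q|_{S=0}$ lies in $\mathcal A_\mu$. Also $P(\iota(1))=i^b2^{\mu_3}$.

Over $\C$, $J$ is the space of alternating forms on $\C^3\otimes\C^2$, and $N$ is the Pfaffian. The nilpotent quaternion $u_1+iu_2$ determines a line $L\subset\C^2$. Up to scalars, $q_1$ is the Pfaffian on a plane inside $\C^3\otimes L$, and $q_2$ is the Pfaffian on a four-dimensional space containing $\C^3\otimes L$. Hence $Q$ is a highest weight vector of type $\mu$, and $\Theta Q=(\kappa)_\mu Q$.

Because $h_T$ has rank one, $N(Z+th_T)=N(Z)(1+t(h_T,Z^{-1}))$. Therefore $\Psi$ is obtained from the power series $N(Z+th_T)^{-\kappa}$ by replacing each $t^n$ with $1/(\kappa)_n$. With $Y=X^{-1}$ and $\tau=\tr Y$, the matrix $h=(X+th_T)^{-1}$ satisfies
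\[h=Y-\frac{tYh_TY}{1+t\tau},\qquad N(h)=\frac{\det Y}{1+t\tau},\qquad h^\#=N(h)(X+th_T).\]
By \eqref{QN}, the value of $Q(\partial)N(Z+th_T)^{-\kappa}$ at $X$ is
\[(-1)^{\mu_3}i^b(\kappa)_\mu\,(\omega Y^\#y_1)^a\det(Y)^{\kappa+\mu_2}\,t^{a+b}(1+t\tau)^{-\kappa-\mu_1}.\]
Making the replacement and using Kummer's transformation, we get
\[(Q(\partial)\Psi)(X)=\frac{(-1)^{\mu_3}i^b(\kappa)_\mu}{(\kappa)_{a+b}}(\omega Y^\#y_1)^a\det(Y)^{\kappa+\mu_2}e^{-\tau}\,{}_1F_1(-\mu_3;\kappa+a+b;\tau).\]

Put $c=\kappa+\mu_2-2$. For every column vector $y$,
\[\int(\omega Y^\#y)^a\det(Y)^ce^{-\tau}\,d^*Y=2^{-a}\,\Gamma_3(c)\,(c)_a(2c-1)_a\,(\omega y)^a.\]
Indeed, the left side is a multiple of $(\omega y)^a$, by $\SO_3$-invariance and because $\omega$ is isotropic. For $y=\tp\overline\omega$ we have $\omega Y^\#y=Y_{33}\tr Y'$, where $Y'$ is the Schur complement of $Y_{33}$. Under the Wishart measure $\det(Y)^ce^{-\tau}d^*Y$, the variables $Y_{33}$ and $\tr Y'$ are independent, with gamma distributions of parameters $c$ and $2c-1$. This gives the multiple.

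By homogeneity, inserting $\tau^n$ multiplies this integral by $(3c+2a)_n$. So by the Chu-Vandermonde identity, the polynomial ${}_1F_1$ contributes
\[{}_2F_1(-\mu_3,3c+2a;\kappa+a+b;1)=(-1)^{\mu_3}\frac{(2\kappa-5+\mu_1+\mu_2)_{\mu_3}}{(\kappa+a+b)_{\mu_3}}.\]
Since $dX=\det(Y)^{-2}d^*Y$, equation \eqref{anyQ} yields
\[\mathcal I(P)=i^b2^{-a}\,\Gamma_3(c)\,(c)_a(2c-1)_{a+\mu_3}\,(\kappa-2)_{\mu_2}(\kappa-4)_{\mu_3}.\]
Finally,
\[\Gamma_3(c)=4^{-\mu_2}(2\kappa-5)_{2\mu_2}(\kappa-3)_{\mu_2}\Gamma_3(\kappa-2),\qquad(\kappa-2)_{\mu_2}(c)_a=(\kappa-2)_{\mu_1}.\]
As $P|_{A=1}=i^b2^{-\mu_1-\mu_2}\neq0$, this is the stated constant.
\end{proof}

\section{The Eisenstein measure}\label{sec:eis}
In this section we choose the sections and interpolate the resulting Eisenstein series. Assume that $T$ is maximal at all $\ell\neq p$.

Let $r\in\Sigma$, let $1\leq j\leq r_3-2$, and put $\kappa=2j+4$. Let $\chi$ be a finite order character of $\Z_p^\times$, extended to $\Q_p^\times$ by $\chi(p)=1$. Let $\eta$ be the Hecke character that is unramified outside $p\infty$ and has $\eta_p=\chi|\cdot|^s$. Thus $\eta_\ell(\ell)=\chi(\ell)^{-1}\ell^{-s}$. At $\ell\neq p$ we use the section $f_\ell$ of section \ref{sec:RS}.

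For a Schwartz function $\Phi$ on $J(\Q_p)$, let $f_\Phi$ be the section supported on the vectors $t\xi(X)$, with
\[f_\Phi(t\xi(X))=\eta_p(t)^{-2}\Phi(X).\]
Let $\mathcal U$ be the set of $A\in M_3(\Z_p)$ for which $\Delta_1,\Delta_2,\Delta_3$ are units. Set
\[\alpha(h)=\begin{cases}\chi(\det A)&\text{if }S\in p\Sym_3(\Z_p)\text{ and }A\in\mathcal U,\\0&\text{otherwise.}\end{cases}\]
We take $f_p=f_\Phi$ with $\Phi(X)=\int\alpha(h)\psi((h,X))\,dh$. For $m\in\GL_3(\Z_p)$, the action of $\m(m)$ replaces $\alpha(h)$ by $\chi(\det m)^{-1}\alpha(h\cdot m)$. So $f_p$ is fixed by $\NN(\Z_p)$ and by $I_M=I\cap\m(\GL_3)$.

For $\xi=(a,b,c,d)$, put $\xi[Z]=d+(c,Z)+(b,Z^\#)+aN(Z)$. At infinity we take the section of weight $\kappa$,
\[f_\infty(\xi)=\xi[i]^{-\kappa}\,|\xi[i]|^{\kappa-2s}.\]

We need two known formulas for nondegenerate $h\in J$. First, for $\ell\neq p$,
\[\int_{J(\Q_\ell)}f_\ell(\xi(X))\psi(-(h,X))\,dX\]
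is the quaternionic Siegel series of $h$ divided by $d_\ell$. It is a polynomial in $\eta_\ell(\ell)^2$ with integer coefficients. It vanishes unless $h$ is in the dual of the lattice of integral Hermitian matrices, and it equals $1$ for almost all $\ell$ \cite{feit,yamana}. We write the product of these polynomials over $\ell\neq p$ as a finite sum
\[\sum_{p\nmid n}\beta(h,n)\chi(n)^{-2}n^{-2s},\qquad\beta(h,n)\in\Z.\]
Second, the corresponding real integral continues holomorphically to $s=\kappa/2$ \cite{shimura}. There it vanishes unless $h>0$. For $h>0$ its value in classical coordinates is
\[\frac{(-2\pi i)^{3\kappa}}{\Gamma(\kappa)\Gamma(\kappa-2)\Gamma(\kappa-4)}N(h)^{\kappa-5}e^{2\pi i(h,Z)},\]
up to a positive constant independent of $\kappa$. Accordingly, set
\[\mathcal N_\kappa=C_1D^\kappa(-2\pi i)^{-3\kappa}\Gamma(\kappa)\Gamma(\kappa-2)\Gamma(\kappa-4),\]
for a suitable $C_1>0$ depending only on $T$ and $p$.

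\begin{lemma}\label{qexp}
On $\GG(\R)^+\times\GSp_6(\A_f)$, the series $\mathcal N_\kappa E(g,f)$ is regular at $s=\kappa/2$. Its value is a holomorphic modular form $G$ of weight $\kappa$, with
\[G(Z)=\sum_{h>0}\alpha(h)(DN(h))^{\kappa-5}\sum_n\beta(h,n)\chi(n)^{-2}n^{-\kappa}\,e^{2\pi i(h,Z)}.\]
\end{lemma}
\begin{proof}
Suppose $g_p=1$. Only the vectors $\xi(X)$ contribute to $E(g,f)$, so each Fourier coefficient is a product of local integrals. The factor at $p$ is a fixed multiple of $\alpha(h)$. On the support of $\alpha$, $DN(h)$ is a unit by \eqref{norm}, so only nondegenerate $h$ occur. If $g_f=1$, the two formulas above now give regularity, holomorphy in $Z$, and the expansion. Translating $f$ by an element of $\m(\GL_3(\widehat\Z))$ changes only $\alpha$, and keeps its support nondegenerate. By strong approximation for $\Sp_6$, every $g_f$ reduces to such an element, so regularity and holomorphy hold in general.
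\end{proof}

Put $E_{r,j,\chi}=\D G$. This is a Siegel modular form of weight $r$ with algebraic coefficients. It has level one away from $p$, and it is fixed by $\BB(\Z_p)$.

\begin{proposition}\label{measure}
There is a function $S\mapsto\mathbf E(S)\in\Lambda[[\Z_p^\times]]$ such that, for all $r,j,\chi$ as above,
\[\mathbf E(S)(r,\chi(z)z^j)=c(S,eE_{r,j,\chi}).\]
The integral against $\mathbf E$ of any continuous function $\Z_p^\times\to\Z_p$ lies in $\mathbf S$, and each $eE_{r,j,\chi}$ is cuspidal.
\end{proposition}
\begin{proof}
Define
\[\mathbf c(S)=\sum_h\sum_n\frac{\beta(h,n)}{n^4\Delta_3^3}\left[\Delta_1,\frac{\Delta_2}{\Delta_1},\frac{\Delta_3}{\Delta_2};\frac{\Delta_3}{n^2}\right],\]
where $\Delta_i=\Delta_i(A)$ and the bracket is an element of $(\Z_p^\times)^3\times\Z_p^\times$. The finite outer sum is over the $h>0$ in the support of $\alpha$ with real part $S$.

By Lemma \ref{qexp}, $c(S,E_{r,j,\chi})$ is the sum over the same $h$ and $n$ of
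\[\beta(h,n)\,\chi(\Delta_3/n^2)\,n^{-\kappa}\,(DN(h))^{\kappa-5}\,\widetilde{\Delta^\mu}(h).\]
The last two factors form a polynomial in $S$ and $A$, which at $S=0$ equals $\Delta_3^{\kappa-5}\Delta^\mu=\Delta_3^{j-3}\Delta^r$. Consequently
\[c(S,E_{r,j,\chi})-\mathbf c(S)(r,\chi(z)z^j)\longrightarrow0\]
uniformly as $S\to0$ $p$-adically. Let $U$ act on $\mathbf c$ by \eqref{Um}. Then $(U^{n!}\mathbf c)(S)(r,\chi(z)z^j)$ tends to $c(S,eE_{r,j,\chi})$. These specializations are jointly injective on the compact ring $\Lambda[[\Z_p^\times]]$. So $(U^{n!}\mathbf c)(S)$ has a unique limit point, and we take this as $\mathbf E(S)$.

For $j=1$ we have $\kappa=6<k_3$, and thus $eE_{r,1,\chi}\in S_r^{\ord}$ by Lemma \ref{cov}. The functions $\chi(z)z$ span a dense subspace of the continuous functions on $\Z_p^\times$. Since $S_r^{\ord}$ is finite dimensional, all values of the specialization of $\mathbf E$ at $r$ lie in it. This proves the remaining assertions.
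\end{proof}

\section{Evaluation of the integral}\label{sec:eval}
In this section we pair $E_{r,j,\chi}$ with the vector $v$ of Lemma \ref{dual}. For a modular form $E$, define $\langle E,v\rangle=\langle E,\av_Kv\rangle$, where $K\subset H(\Q_p)$ is any compact open subgroup that fixes $E$. We write $\doteq$ for equality up to a positive constant depending only on $T$ and $p$.

\begin{theorem}\label{global}
Let $F$ and $v$ be as in Lemma \ref{dual}. Then
\[\langle E_{r,j,\chi},v\rangle\doteq4^{-|r|}\,\mathcal E_p(\pi,\chi,j)\,L_\infty(r,j)\,L^{(p)}(\pi\times\chi^{-1},Spin,j)\,c(T,v^\natural).\]
\end{theorem}

\subsection{The place $p$}
Let $\W$ be a linear form on $\pi_p$ with $\W(n(x)\phi)=\psi(-\tr(Tx))\W(\phi)$, such that the functions $\W(g\phi)$ are bounded. For $v'\in\pi_p^*$, set $Z(f,v')=Z(f,\av_Kv')$, where $K$ fixes $f$. This pairing is $H(\Q_p)$-invariant.

\begin{proposition}\label{atp}
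For $\operatorname{Re}s$ large, and for every such $\W$,
\[Z(f_p,v)\doteq\mathcal E_p(\pi,\chi,s-2)\,\W(v^\natural).\]
\end{proposition}
\begin{proof}
Write $\eta=\eta_p$. Let $\gamma_i(s)$ be Tate's gamma factor, with respect to $\psi$, of the character $t\mapsto\chi(t)b_i^{\ord_pt}$. Then $\mathcal E_p(\pi,\chi,s)=\prod_{i=0}^3\gamma_i(s)^{-1}$.

We may replace $v$ by $v_0=\av_{I_M}v$. Let $\sigma\subset\pi_p^*$ be the span of the $\m(m)v_0$. The group $\NN(\Q_p)$ fixes $\sigma$ pointwise. Let $\tau$ be the normalized principal series of $\GL_3(\Q_p)$ with parameters $b_1,b_2,b_3$. By Frobenius reciprocity, $\sigma$ is a subquotient of the contragredient of $|\det|\otimes\tau$.

For $v'\in\sigma$, the vector $v''=\m(m)wv'$ is fixed by the opposite group of $\NN$ and by an open subgroup of the Levi. The Iwahori factorization shows that $\av_{\NN_0}v''\in\pi_p$ for every compact open $\NN_0\subset\NN(\Q_p)$. Take $\NN_0$ inside the kernel of $\psi(\tr(Tx))$, and put
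\[\Xi(m)=\W(\av_{\NN_0}v'').\]
This does not depend on $\NN_0$. If $K$ is any sufficiently small compact open subgroup of $H(\Q_p)$, then $\av_{\NN_0}\av_Kv''=\av_{\NN_0}v''$, so
\begin{equation}\label{Xi}\Xi(m)=\W(\av_Kv'').\end{equation}
After averaging on the left over any compact open subgroup, $|\det m|^{-1}\Xi(m)$ is a matrix coefficient of a principal series with parameters $b_1,b_2,b_3$. In particular, $\Xi(tm)=|t|^3b_0^{\ord_pt}\,\Xi(m)$ for scalar $t$.

For a Schwartz function $\Phi$ on $J(\Q_p)$, put $\Phi^\flat(Y)=\int_{\Sym_3}\Phi(x+\iota(Y))\,dx$. We claim that for all $\Phi$ and all $v'\in\sigma$,
\begin{equation}\label{GJ}Z(f_\Phi,v')\doteq\frac{\chi(-1)}{\gamma_0(s-2)}\int_{\GL_3(\Q_p)}\Phi^\flat(Y)\,\eta(\det Y)\,|\det Y|^{-2}\,\Xi(Y)\,d^\times Y.\end{equation}
Since $v'$ is $\NN$-invariant, the left side depends only on $\Phi^\flat$.

Suppose first that $\Phi$ is supported where $Y$ is invertible. Write an element of the big cell as $g=n(x')\m(m)wn(x)$, and put $t=\tr(Tx')$. The measure on $\NN_T\backslash H$ is $|\det m|^{-2}\,dt\,d^\times m\,dx$. For $t\neq0$, equation \eqref{xiT} gives
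\[\xi_Tg=-t\,\xi\big(x-t^{-1}T\cdot m+\iota(-m/t)\big).\]
These vectors meet every line through a $\xi(x+\iota(Y))$ with $Y$ invertible. The set of such $g$ is preserved on the left by the stabilizer of the line through $\xi_T$. Hence it contains the support of $g\mapsto(gf_\Phi)(\xi_T)$.

Cut this function into the pieces on which $|t|$ is constant. Each piece has compact support modulo $\NN_T$. Up to scalars, the pieces are left translates of each other by powers of $\m(p)$, so they are right invariant under a common compact open subgroup $K$. Thus $Z(f_\Phi,v')$ is the sum of their integrals against $\W(g\av_Kv')$, and in each term we may shrink $K$ at will. For small $K$, equation \eqref{Xi} shows that $\W(g\av_Kv')=\psi(-t)\Xi(m)$ on the support of a given piece. Integrating over $x$, we obtain
\[Z(f_\Phi,v')\doteq\iint\psi(-t)\eta(t)^{-2}\eta(\det m)|\det m|^{-2}\,\Phi^\flat(-m/t)\,\Xi(m)\,d^\times m\,dt,\]
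where the $t$-integral is summed over the shells $|t|=p^n$. Substitute $m=-tY$. The integral over $t$ separates, and equals
\[\chi(-1)\int\psi(-t)\chi(t)b_0^{\ord_pt}|t|^{s-3}\,dt=\frac{\chi(-1)}{\gamma_0(s-2)}.\]
This proves \eqref{GJ} for these $\Phi$.

In general, the two sides of \eqref{GJ} have the same equivariance under $\GL_3$. Their difference is therefore an invariant pairing between $\sigma$ and the Schwartz functions on the singular matrices $Y$, twisted by $\eta(\det)^{-1}$ and a fixed power of $|\det|$. The stabilizer of a singular matrix contains the unipotent radical of a parabolic subgroup of $\GL_3$, together with a central torus of its Levi on which $\det$ is nontrivial. (For $Y=0$, the parabolic is $\GL_3$.) This torus has only finitely many exponents in the Jacquet module of $\sigma$. So for $\operatorname{Re}s$ large, no singular orbit supports such a pairing. By the localization principle \cite[Section 6]{bz} the difference is zero, which proves \eqref{GJ}.

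Now take $f_\Phi=f_p$ and $v'=v_0$. By \eqref{norm},
\[\Phi^\flat(Y)\doteq\int_{\mathcal U}\chi(\det A)\psi(\tr(A\,\tp Y))\,dA.\]
The integral in \eqref{GJ} is unchanged if $\Xi$ is averaged on the left over a small group. It is then a Godement-Jacquet integral at the point $s-2$. By the local functional equation \cite{gj}, it equals
\[\frac{\chi(-1)}{\gamma_1(s-2)\gamma_2(s-2)\gamma_3(s-2)}\int_{\mathcal U}\Xi(\tp A^{-1})\,dA,\]
up to a fixed positive constant. As $A$ runs over $\mathcal U$, the matrix $\tp A^{-1}$ runs over the products of an upper unipotent and a lower triangular element of $\GL_3(\Z_p)$. The latter fix $wv$. Taking $\NN_0=\NN(\Z_p)$, we see that the last integral is $\operatorname{vol}(\mathcal U)\W(v^\natural)$.
\end{proof}

\subsection{The infinite place}
\begin{proof}[Proof of Theorem \ref{global}]
For $P\in V_\mu$, regard $\widetilde P(\partial/2\pi i)$ as an element of the enveloping algebra of the group $n(J)$, and apply it to $f_\infty$. At $s=\kappa/2$, the normalized Eisenstein series of these sections restrict on $H(\A)$ to the components of $E_{r,j,\chi}$, by Lemma \ref{cov}.

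Pair them with the components of $\av_Kv$ translated by $\delta$, and apply \eqref{unfold} for $\operatorname{Re}s$ large. As in \cite{psr}, we integrate over one prime at a time, with the other components of $g$ fixed. Lemma \ref{unram} and Proposition \ref{atp} show that the result is
\[\mathcal N_\kappa\,\mathcal E_p(\pi,\chi,s-2)\,L^{(p)}(\pi\times\chi^{-1},Spin,s-2)\,Z_\infty(s),\]
up to a fixed positive constant. Here $Z_\infty$ is the archimedean integral formed with the Fourier coefficient $a(T,v^\natural)$. It is supported on $\nu>0$.

Write $gi=X+iY$. The sections are $O\big((\det Y/|\tr(T(X+iY))|^2)^{\operatorname{Re}s}\big)$. The Fourier coefficient is bounded by $\det(Y)^{k_3/2}e^{-2\pi\tr(TY)}$ times a polynomial in $\tr Y$. Hence $Z_\infty(s)$ converges absolutely for $\operatorname{Re}s>1$, and by analytic continuation we may put $s=\kappa/2=j+2$.

At this point the sections arise by applying $\D$ to $\xi[Z]^{-\kappa}$. We have $(\xi_Tn(x))[Z]=t+(h_T,Z)$ with $t=\tr(Tx)$, and
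\[\int_\R(t+(h_T,Z))^{-\kappa}e^{-2\pi it}\,dt=\frac{(-2\pi i)^\kappa}{\Gamma(\kappa)}e^{2\pi i(h_T,Z)}.\]
It remains to integrate over $g=\m(m)$. For this $g$ we have $m\,\tp m=Y^\#$ and $\det m=\det Y$. Let $P\in V_\mu$ be such that $a(T,v^\natural)=(\Delta_3^{\kappa/2}P,\ \cdot\ )$. Then $P(1)=c(T,v^\natural)$. Contracting over an orthonormal basis of $V_r$ gives
\[Z_\infty(\kappa/2)\doteq\frac{(-2\pi i)^\kappa}{\Gamma(\kappa)}\int_{Y>0}\widetilde P(Yh_TY)e^{-4\pi\tr(TY)}\det(Y)^{\kappa-2}\,d^*Y.\]
Rescale $Y$ by $4\pi$, and apply Proposition \ref{identity}. We have $2d+3\kappa=2|r|$ and $D^\kappa\det(T)^{-\kappa}=4^\kappa$. The duplication formula gives $\Gamma_3(\kappa-2)\doteq4^{-\kappa}\Gamma(2\kappa-5)\Gamma(\kappa-3)$. Therefore
\[\mathcal N_\kappa Z_\infty(\kappa/2)\doteq\frac{\Gamma(2\kappa-5+d)\prod_{i=1}^3\Gamma(\kappa-1-i+\mu_i)}{(2\pi)^{2\kappa}(4\pi)^{2|r|}}\,c(T,v^\natural).\]
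The four arguments are $j+|r|-3$, $j+r_1$, $j+r_2-1$ and $j+r_3-2$. So the fraction is $4^{-|r|}L_\infty(r,j)$, up to an absolute constant.
\end{proof}

\section{The $p$-adic $L$-function}\label{sec:proof}
In this section we project the Eisenstein measure onto a Hida family, and show that the result is nonzero for a suitable $T$.

\subsection{Interpolation}
\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\mathbf K$ be the fraction field of $\I$. By Lemma \ref{finite}, $\mathbf S\otimes_\Lambda\mathbf K$ is finite dimensional. Its projector onto the generalized $\lambda$-eigenspace can be written as $t/\vartheta_0$, with $t\in\mathbf T\otimes_\Lambda\I$ and $0\neq\vartheta_0\in\I$. Choose $t'\in\mathbf T\otimes_\Lambda\I$ that kills the other generalized eigenspaces and has $\lambda(t')\neq0$. Put $\vartheta=\vartheta_0\lambda(t')$. These choices do not involve $T$ or $T'$. Define
\[\mathcal L=[4,4,4]\,\vartheta_0^{-1}\,(t\mathbf E)(T')\in\vartheta^{-1}\I[[\Z_p^\times]],\]
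where $[4,4,4]\in\Lambda$ specializes to $4^{|r|}$.

Let $x$ be classical with $\vartheta(x)\neq0$. By Proposition \ref{measure}, $t\mathbf E$ lies in the generalized $\lambda$-eigenspace, and $t'(\vartheta_0-t)\mathbf E=0$. Both relations specialize at $x$. Hence the value of $\vartheta_0^{-1}t\mathbf E$ at $(x,\chi(z)z^j)$ is the component $E_x$ of $eE_{r,j,\chi}$ in the generalized $\lambda_x$-eigenspace of $S_r^{\ord}$.

The ordinary exponent occurs in only one constituent of the principal series containing $\pi_{x,p}$, and it occurs there once. That constituent is the spherical one, since $x$ is classical. So the eigenspace has basis $eF$, with $F$ running over the orthogonal basis used to define $\mathcal P_x$.

Let $v_F$ be the vector attached to $F$ by Lemma \ref{dual}. The linear form $\langle\ \cdot\ ,v_F\rangle$ transforms under the Hecke operators by $\lambda_x$. It takes the value $\langle F,F\rangle$ on $eF$, and it vanishes on the other basis vectors. Therefore
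\[E_x=\sum_F\frac{\langle E_{r,j,\chi},v_F\rangle}{\langle F,F\rangle}\,eF.\]
Take the coefficient at $T'$, and insert Theorem \ref{global} and the formula for $v_F^\natural$. This gives the interpolation formula. The value is algebraic, since $E_{r,j,\chi}$ and the Hecke projector are defined over $\overline\Q$.
\end{proof}

\subsection{Non-vanishing}
We use the theorem of B\"ocherer and Das on prime discriminants \cite{bd}: a nonzero level one form of degree three, vector-valued or not, with $k_3$ sufficiently large, has $a(T_0,F)\neq0$ for some $T_0$ with $4\det T_0$ prime. Such a $T_0$ is maximal at every prime, because a definite quaternion algebra ramifies at some finite place.

\begin{lemma}\label{nonzero}
Let $F$ be an ordinary level one eigenform of weight $r\in\Sigma$, with $r_1>r_2>r_3$. Suppose $a(T_0,F)\neq0$ for a $T_0$ that is maximal at every prime. Then $c(T,eF)\neq0$ for some $T$ that is maximal at every $\ell\neq p$.
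\end{lemma}
\begin{proof}
The assertion is linear in $F$ and defined over $\overline\Q$, so we may take the coefficients of $F$ in $\overline\Q_p$. Let $U_0$ be the operator $U_m$ for $m=p\cdot1_3$. It replaces $a(S,F)$ by $a(pS,F)$. Put $F_0=\lim U_0^{n!}F$. We first show that $a(T_0\cdot m,F_0)\neq0$ for some $m$.

Apply \eqref{series} with $\ell=p$ and $X=p^{|r|-5}Y$. By \eqref{coef}, the left side is
\[\sum_{n\geq0}\sum_mY^n(p^{|r|-3}Y)^{\ord_p\det m}\,a(p^nT_0\cdot m,F)(m^{-1}P),\]
where the $m$ are integral matrices whose determinant is a power of $p$. The vector $\det(m)^{r_1}m^{-1}P$ is $p$-adically bounded. So the coefficient indexed by $(n,m)$ has valuation at least $(k_3-3)\ord_p\det m-O(1)$.

If every $a(T_0\cdot m,F_0)$ were zero, then $a(p^nT_0\cdot m,F)$ would tend to $0$ for each $m$. The coefficients of the series would then tend to $0$. But if $a(T_0,F)(P)\neq0$, the right side of \eqref{series} has a pole at the unit $Y=(p^{|r|-3}b_0)^{-1}$, since its numerator has no unit root. This is a contradiction.

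Now let $\sigma_0$ be the space of $\NN(\Z_p)$-fixed vectors of $\pi_p$ that are ordinary for $U_0$. It embeds in the Jacquet module along $\NN$, because $U_0$ is locally nilpotent on the kernel of the projection. Its image lies in the part with parameters $b_1,b_2,b_3$. That principal series of $\GL_3$ is irreducible, as the valuations of the $b_i$ differ by at least two. Hence $\sigma_0$ is irreducible under the operators $\av_{\NN(\Z_p)}\m(m)$, for $\m(m)$ contracting $\NN(\Z_p)$.

These operators preserve the subspace of those $\phi\in\sigma_0$ with $a(T_0,\m(m)\phi)=0$ for all $m\in\GL_3(\Q_p)$. That subspace does not contain $F_0$, so it is zero. In particular it does not contain $eF$. As $\m(\GL_3(\Q_p))=\m(\GL_3^+(\Z[1/p]))I_M$, we get $a(T_0\cdot m,eF)\neq0$ for some $m\in\GL_3^+(\Z[1/p])$. By Zariski density, we can multiply $m$ on the right by an element of a congruence subgroup of $\SL_3(\Z)$ so that $c(T_0\cdot m,eF)\neq0$. Take $T=T_0\cdot m$.
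\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The classical points are Zariski dense, so there is one with $\vartheta(x)\neq0$, with $r_1>r_2>r_3$, and with $r_3$ as large as we wish. By the theorem of B\"ocherer and Das and Lemma \ref{nonzero}, there is a $T$, maximal away from $p$, for which
\[\sum_F\frac{c(T,eF)}{\langle eF,F\rangle}\,eF\neq0.\]
Here we have used that the $eF$ are linearly independent. Choose $T'$ so that this form has a nonzero coordinate $c(T',\ \cdot\ )$. Then $\mathcal P_x(T,T')\neq0$.

For $j=r_3-2$ the Euler product converges absolutely, and for ramified $\chi$ the factor $\mathcal E_p$ is nonzero. By part (1), $\mathcal L\neq0$. The points $x'$ at which the measure $\mathcal L(x',\ \cdot\ )$ vanishes thus lie in a proper closed set. If $x'$ is classical, $\vartheta(x')\neq0$ and $\mathcal P_{x'}(T,T')=0$, then this measure kills every $\chi(z)z$, and so it is zero. This completes the proof.
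\end{proof}

\end{document}
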